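\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\title{On Legendrian fronts and descending diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the upper bounds for the Bennequin
invariant that come from the HOMFLY and Kauffman polynomials. The
usual skein algorithm is run on a front, always starting from the
leftmost available point, and Whitney's formula shows that every
resulting term obeys the bound. Ferrand's theorem that these bounds
are not sharp, which rested on computer calculations, is then proved
by hand.
\end{abstract}

\maketitle

\section{Introduction}

We keep the conventions of Ferrand \cite{Fe}. A link in $\mathbb R^3$
is {\em Legendrian} if the form $du-p\,dq$ vanishes on it, and space
is oriented by $du\wedge dp\wedge dq$. The {\em front} of a generic
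Legendrian link $l$ is its projection to the plane $(q,u)$. It has
crossings and cusps, but no vertical tangent. Rounding the cusps
gives a diagram $K$ of $l$ in which, {\em at each crossing, the strand
of smaller slope passes under}. Orient $l$, and suppose that it has
$2\nu$ cusps, of which $c_\uparrow$ are traversed upward and
$c_\downarrow$ downward. Its Bennequin and Maslov invariants are
$$tb(l)=-w(K)-\nu,\qquad \mu(l)=\tfrac12(c_\uparrow-c_\downarrow),$$
where $w$ is the writhe. (Many authors use the mirror convention.)

Write $e_P$ and $e_Y$ for the lowest exponents of the framing variable
in the HOMFLY and Kauffman polynomials, and $g_4$ for the slice genus.
Three inequalities are compared in \cite{Fe}:
\begin{itemize}
\item[a)] $tb(l)+|\mu(l)|\leq 2g_4(l)-1$, for a knot $l$;
\item[b)] $tb(l)+|\mu(l)|\leq e_P(l)$;
\item[c)] $tb(l)\leq e_Y(l)$.
\end{itemize}
Such an inequality is {\em not sharp} if there is a knot type for all
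of whose Legendrian representatives it is strict. Ferrand quotes a)
and b), deduces c) from b), and establishes non-sharpness. We prove
the following.

\bigskip

{\bf Theorem.} {\em Inequalities b) and c) hold for every oriented
Legendrian link. None of a), b), c) is sharp.}

\bigskip

The two inequalities are proved together in sections
\ref{whitney}--\ref{bounds}, directly from the skein relations.
Sections \ref{genus} and \ref{compare} deal with sharpness. As in
\cite{Fe}, inequality a) is a quoted theorem, due to Rudolph
\cite{Ru2}. It is used once, to conclude that b) is not sharp.

\section{Known results.}

\subsection{Inequalities}

\begin{itemize}

\item Fuchs and Tabachnikov \cite{FT} derived b) from the braid
inequality of Morton \cite{Mo} and Franks--Williams \cite{FW}, by way
of Bennequin's theorem that transverse knots can be braided \cite{Be}.

\medskip

\item Inequality c) appears modulo $2$ in \cite{Ru1,FT}. It was proved
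in full by Chmutov and Goryunov \cite{CG} and, using Turaev's state
model, by Tabachnikov \cite{Ta}. Ferrand's proof combines b) with
Jaeger's expansion of the Kauffman polynomial into HOMFLY polynomials.

\medskip

\item The simplest earlier proof of b) and c) known to me is Ng's
\cite{Ng}. It is a double induction on fronts. Its key step is
Rutherford's lemma \cite{Rt} that every front can be simplified by
skein moves, Legendrian isotopies, destabilizations and removal of
unknots. That lemma is proved in \cite{Rt} by going through ten
subcases.

\medskip

\item The expansion of a skein polynomial into descending diagrams is
classical. It was written as a state sum by Jaeger \cite{Ja} and by
Kauffman \cite{Ka2} (the skein template algorithm). Liu, Diao and
Hetyei \cite{LDH} read the Morton--Franks--Williams inequality off
such an expansion of a closed braid. Their argument is the closest in
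method to ours. The additional difficulty for fronts is that a splice
can create cusps.

\end{itemize}

\subsection{Non-sharpness}

\begin{itemize}

\item Ferrand \cite{Fe} gave a knot with $e_P>2g_4-1$ and a knot with
$e_Y>e_P$. Their polynomials were found by computer. Stoimenow
\cite{St} counts further examples of the second kind in the tables.

\medskip

\item That c) is not sharp also follows from the classification of
Legendrian torus knots by Etnyre and Honda \cite{EH}, which uses
convex surface theory.

\end{itemize}

\section{Knot polynomials.}

Let $s$ be the crossing whose SW--NE strand passes over, as in a
front, and let $s^{-1}$ be the opposite crossing. Let $v$ be the
vertical splice $\,)(\,$ and $h$ the horizontal splice $\asymp$. Put
$$\delta=\frac{a-a^{-1}}{z},\qquad d=1+\delta .$$

We use the regular isotopy invariants $R$, of oriented diagrams, and
$D$, of unoriented diagrams \cite{Ka1}. A curl of sign $\pm1$
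multiplies either of them by $a^{\pm1}$. On $k$ disjoint circles they
equal $\delta^k$ and $d^k$. The skein relation for $D$ is
\begin{equation}\label{skein}
D(s)=D(s^{-1})+zD(v)-zD(h).
\end{equation}
The relation for $R$ is $R(K_+)-R(K_-)=zR(K_0)$. An oriented crossing
$s$ is positive when its oriented splice is $v$, and negative when
that splice is $h$. So {\em $R$ also satisfies \eqref{skein}, once the
splice that does not respect the orientation is omitted.}

The HOMFLY and Kauffman polynomials are $P=a^{-w}R$ and $Y=a^{-w}D$.
Let $\ord$ denote the lowest exponent of $a$, so that $e_P=\ord P$ and
$e_Y=\ord Y$. The quotients $P/\delta$ and $Y/d$ are multiplicative
under connected sum. Hence $e_P+1$ and $e_Y+1$ are additive.

\section{The Whitney formula.}\label{whitney}

A {\em turning point} of a diagram is a point with vertical tangent.
We take all diagrams generic: turning points are nondegenerate, and
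turning points and crossings all have different abscissae.

Walk once along a closed plane curve. Give a turning point the sign
$+1$ if the walk turns counterclockwise there, and $-1$ otherwise. The
Whitney index $r$ of the walk is the degree of its Gauss map, and can
be computed from either vertical direction:
\begin{equation}\label{index}
r=\sum_{\text{upward turning points}}\text{sign}
 =\sum_{\text{downward turning points}}\text{sign}.
\end{equation}
A walk is {\em descending} if its first passage through each crossing
is on the over strand. The next statement is a form of Whitney's
formula \cite{Wh}.

\bigskip

{\bf Theorem.} (Whitney) {\em If a descending walk along a knot
diagram starts downward from the leftmost point, then $w=1-r$.}

\bigskip

{\it Proof.} Consider the points already visited that lie due south of
the walker. Count each as $+1$ if it was traversed rightward and as
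$-1$ if it was traversed leftward, and let $n$ be the total. Just
after the start $n=0$, and just before the end $n=1$.

When the walker passes north of an earlier turning point, two opposite
contributions appear or disappear together. So $n$ changes in only two
ways. At an upward turning point, the branch just traversed comes to
lie south of the walker, and $n$ changes by the sign of the turning
point. On the second passage through a crossing, $n$ changes by the
sign of the crossing. Indeed, both are $+1$ if the over strand runs
rightward and the walker crosses from its south side to its north
side, and reversing either strand negates both. Hence $1=r+w$.
$\square$

\section{The descending expansion of a front.}\label{expansion}

Let $K$ be the rounded front of $l$. Enclose each crossing in a small
box, which both strands cross between its left and right sides.
Ignoring the orientation of $l$, walk along $K$ by the following
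rules.
\begin{itemize}
\item Start downward from the leftmost point not yet visited, and
follow the diagram until the curve closes up. Repeat until the whole
diagram has been visited.
\item On entering a box {\em for the first time, and on the under
strand}, replace its crossing by $s^{-1}$, $v$ or $h$, and continue
along the new diagram. In all other cases leave the box as it is.
\end{itemize}
A {\em state} $S$ is a complete sequence of such choices. Let $K_S$ be
the final diagram and $k_S$ its number of components. Let $r_S$ be the
sum of their Whitney indices, taken in the direction of the walk. Put
$[S]=z^V(-z)^H$, where $V$ and $H$ are the numbers of vertical and
horizontal splices. Call $S$ {\em coherent} if all its splices respect
the orientation of $l$. Then
\begin{equation}\label{sum}
D(K)=\sum_S\,[S]\,a^{-r_S}(ad)^{k_S},\qquad
R(K)=\sum_{S\text{ coherent}}[S]\,a^{-r_S}(a\delta)^{k_S}.
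\end{equation}

\bigskip

{\bf Example.} Place one eye-shaped front above another, with the
upper one reaching further to the left, and join their adjacent arcs
by a crossing. The walk arrives there on the under strand. The choices
$s^{-1}$, $v$, $h$ give $(r_S,k_S)=(0,1)$, $(1,1)$, $(2,2)$, and only
$v$ is incoherent. So $D(K)=ad+zd-zd^2=a^{-1}d$ and
$R(K)=a\delta-z\delta^2=a^{-1}\delta$. These are the values of an
unknot with one negative curl.

\bigskip

{\it Proof of \eqref{sum}.} Applying \eqref{skein} at every choice
gives $D(K)=\sum_S[S]D(K_S)$. The same holds for $R$, with the sum
taken over coherent states.

A box is modified only before the walk has passed through it. So the
part already visited never changes, and the walk along $K_S$ is
descending. Moreover, when a starting point is chosen, all unvisited
arcs and unvisited boxes lie to its right. It is therefore the
leftmost point of its component in $K_S$.

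Being descending, $K_S$ is a diagram of the unlink. In particular the
crossings between different components contribute $0$ to its writhe,
whatever the orientation. Whitney's formula, applied to each
component, gives $w(K_S)=k_S-r_S$. Hence
$D(K_S)=a^{k_S-r_S}d^{k_S}$ and, for coherent $S$,
$R(K_S)=a^{k_S-r_S}\delta^{k_S}$. $\square$

\section{Inequalities b) and c) follow from the expansion.}
\label{bounds}

The factors $ad$ and $a\delta$ contain no negative power of $a$. So
the term of $S$ in \eqref{sum} has order $-r_S$, and the lemma below
gives
$$e_Y(l)\geq -w(K)-\nu=tb(l),\qquad
e_P(l)\geq -w(K)-\nu+|\mu(l)|=tb(l)+|\mu(l)|.$$
These are c) and b).

\bigskip

{\bf Lemma.} {\em Every state satisfies $r_S\leq\nu$. Every coherent
state satisfies $r_S\leq\nu-|\mu(l)|$.}

\bigskip

{\it Proof.} The turning points of $K_S$ are the $2\nu$ rounded cusps,
together with one pair for each vertical splice. A spliced box was
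first entered on the under strand, that is, at NW or at SE. If the
splice is vertical, the walk then went from NW to SW, or from SE to
NE. {\em Both of these turns are clockwise.} So the two signs in each
pair add up to at most $0$. By \eqref{index}, the sum of all the signs
is $2r_S$. Hence $2r_S\leq2\nu$.

If $S$ is coherent, then $K_S$ inherits the orientation of $l$. On
each component this is either the direction of the walk or its
reverse. By \eqref{index}, $r_S$ is therefore the sum of the signs
(still those of the walk) at the turning points where this orientation
points upward. The two arcs of a coherent vertical splice both point
up or both point down, so each pair enters this sum entirely or not at
all. Hence $r_S\leq c_\uparrow$, and likewise $r_S\leq c_\downarrow$.
Finally, $\min(c_\uparrow,c_\downarrow)=\nu-|\mu(l)|$. $\square$

\bigskip

{\bf Remark about this proof.} The intermediate diagrams need not be
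fronts. This is why no Legendrian isotopy and no simplification lemma
is required. The Legendrian condition is used in one place only: it
tells us at which corners of a box the under strand ends.

\section{Comparing $e_P$ with the slice genus.}\label{genus}

{\bf Proposition.} {\em On knots, $e_P-(2g_4-1)$ is unbounded both
above and below.}

\bigskip

{\bf Corollary.} {\em Neither a) nor b) is sharp.}

\bigskip

Indeed, where the difference is negative, b) makes a) strict. Where it
is positive, a) makes b) strict.

\bigskip

{\it Proof of the proposition.} We use the two knots chosen in
\cite{Fe}. Let the braid generators $\sigma_i$ be crossings $s$
oriented from left to right. They are negative, so the skein relation
for $R$ reads $\sigma_i^2=1-z\sigma_i$. Write $\langle\beta\rangle_n$
for the value of $R$ on the closure of an $n$-braid $\beta$. Put
$T_m=\langle\sigma_1^m\rangle_2$ and $x=2+z^2$. From $T_0=\delta^2$,
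$T_{\pm1}=a^{\mp1}\delta$ and $T_{m+1}=T_{m-1}-zT_m$ we get
$\ord T_m\geq-2$ for all $m$, and
$$T_2=\delta(\delta-za^{-1}),\qquad
T_{\pm3}=\delta(xa^{\mp1}-a^{\pm1}).$$
The positive trefoil has $P=a^{-3}T_{-3}$, so $e_P=-5$. The connected
sum of $m$ copies has $e_P=-4m-1$, whereas $2g_4-1\geq-1$.

Now let $J$ be the closure of
$\beta=\sigma_2^2\sigma_1^2\sigma_3^2\sigma_2\sigma_3^{-1}\sigma_1^{-3}$.
Switching the first crossing gives a conjugate of
$\sigma_1^{-1}\sigma_3\sigma_2$, whose closure is the unknot. So $J$
is a knot and $g_4(J)\leq1$. Expand $\sigma_3^2$, use
$\sigma_3\sigma_2\sigma_3^{-1}=\sigma_2^{-1}\sigma_3\sigma_2$, and
remove curls:
\begin{align*}
\langle\beta\rangle_4
&=a\langle\sigma_2^2\sigma_1^2\sigma_2\sigma_1^{-3}\rangle_3
 -za^{-1}\langle\sigma_2^2\sigma_1^{-1}\rangle_3\\
&=a\langle\sigma_2^2\sigma_1^2\sigma_2\sigma_1^{-3}\rangle_3-zT_2 .
\end{align*}
Next expand $\sigma_1^2$ and use
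$\sigma_2^2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1^2$:
$$\langle\sigma_2^2\sigma_1^2\sigma_2\sigma_1^{-3}\rangle_3
=\langle\sigma_2^3\sigma_1^{-3}\rangle_3
 -z\langle\sigma_1\sigma_2\sigma_1^{-1}\rangle_3
=T_3T_{-3}/\delta-za^{-1}\delta^2 .$$
Together these give
$$\langle\beta\rangle_4/\delta
=a(xa^{-1}-a)(xa-a^{-1})-2(a-a^{-1})+z^2a^{-1}=(x^2-1)a-xa^3 .$$
The writhe is $-3$, so $e_P(J)=3$. The connected sum of $m$ copies of
$J$ has $e_P=4m-1$ and $2g_4-1\leq 2m-1$. $\square$

\section{Comparing $e_Y$ with $e_P$.}\label{compare}

{\bf Proposition.} {\em On knots, $e_Y-e_P$ is unbounded above.}

\bigskip

{\bf Corollary.} {\em The bound c) fails to be sharp, by arbitrarily
large amounts.}

\bigskip

The corollary follows because $tb\leq e_P$ by b).

\bigskip

{\it Proof of the proposition.} By additivity, one knot with $e_P<e_Y$
is enough. We first find a link with this property, and then join its
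components by a twisted band.

For tangles with four ends, let $XX'$ be $X$ placed to the left of
$X'$. The unit is $h$, which we now write as $1$. Let $X^*$ be $X$
rotated clockwise by a quarter turn; this operation exchanges $s$ with
$s^{-1}$ and $1$ with $v$. The {\em closure} of $X$ joins NW to NE and
SW to SE. Put
$$C=(s^{-3})^*,\qquad A=\bigl(s^2(s^{-2})^*\bigr)^* .$$
Thus $C$ is a column of three crossings $s$, and $A$ is the column
$(s^2)^*$ standing on the horizontal clasp $s^{-2}$. Let $L$ be the
closure of $ACC$. It has two components. Orient it so that both
strands of the first $C$ run down and both strands of the second run
up. One strand of $A$ then runs from NW to NE, and the other from SE
to SW.

\medskip

{\em The order of $R(L)$.} In a row of crossings with oppositely
directed strands, the skein relation for $R$ gives
\begin{equation}\label{anti}
s^2=1+zav,\qquad s^{-2}=1-za^{-1}v .
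\end{equation}
Apply this to the clasp of $A$, and then to its column:
$$A=a^2-za^{-1}(s^2)^*=(a^2-z^2)-za^{-1}v .$$
The closure of $CC$ is the closed positive $2$-braid with six
crossings. The closure of $vCC$ is a connected sum of two positive
trefoils. Hence
$$R(L)=(a^2-z^2)T_{-6}-za^{-1}\delta\,(xa-a^{-1})^2 .$$
Since $\ord T_{-6}\geq-2$, we get $\ord R(L)=-4$.

\medskip

{\em The order of $D(L)$.} The relations are now $s-s^{-1}=z(v-1)$,
$sv=vs=av$ and $v^2=dv$. With $y=1+z^2$ and
$\lambda=-za^{-2}-z^2a^{-1}$, they give
\begin{align*}
s^2&=1-zs+zav, & s^3&=-z+ys+(za^2-z^2a)v,\\
s^{-2}&=1+zs^{-1}-za^{-1}v, & s^{-3}&=z+ys^{-1}+\lambda v .
\end{align*}
Therefore $C=\lambda+ys+zv$, and
\begin{align*}
A&=(a^2v+zs^3-za^{-1}s^2)^*\\
 &=(ya^2-z^3a-z^2)+(zy+z^2a^{-1})s^{-1}-(z^2+za^{-1})v .
\end{align*}
Let $\tr X$ be the value of $D/d$ on the closure of $X$, so that
$\tr1=d$, $\tr v=1$ and $\tr s^{\pm1}=a^{\mp1}$. Put
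$\phi(X)=\tr(AX)$, and write $O(a^j)$ for terms of order at least $j$.
The formula for $A$ gives
\begin{align*}
\phi(1)&=-yz^{-1}a+O(a^2),\\
\phi(s)&=-za^{-2}-ya^{-1}+O(1),\\
\phi(v)&=ya^{-2}+zya^{-1}+O(1).
\end{align*}
In particular $\phi(ys+zv)=-ya^{-1}+O(1)$. Now
$$C^2=\lambda^2+2\lambda(ys+zv)+z^2dv+(y^2s^2+2yzav).$$
The last bracket is a combination of $1,s,v$ with coefficients $O(1)$,
so its image under $\phi$ is $O(a^{-2})$. Evaluating the other three
terms, we find
$$D(L)/d=\phi(C^2)=(-zy+2zy-zy)\,a^{-3}+O(a^{-2})=O(a^{-2}).$$
Hence $\ord D(L)\geq-3$.

\medskip

{\em From the link to a knot.} Beside a crossing between the two
components of $L$, there is a disc in which the diagram consists of
two oppositely directed arcs, one from each component. Regard these
arcs as the tangle $v$, and replace it by $s^{-2n}$. The result is an
oriented knot diagram $J_n$. By \eqref{anti},
$$R(J_n)=R(J_0)-z(a^{-1}+a^{-3}+\dots+a^{1-2n})R(L),$$
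so $\ord R(J_n)=-2n-3$ for large $n$.

For $D$, use $s^{-2}=1+zs^{-1}-za^{-1}v$ and $s^{-1}v=a^{-1}v$. By
induction on $m\geq1$, the tangle $s^{-m}$ is a
$\mathbb Z[z]$-combination of $1$ and $s^{-1}$, plus $O(a^{1-m})v$.
Thus $D(J_n)$ is $O(a^{1-2n})D(L)$ plus terms whose order is bounded
below independently of $n$. So $\ord D(J_n)\geq-2n-2$ for large $n$.
Multiplying both polynomials by $a^{-w(J_n)}$ gives
$e_P(J_n)<e_Y(J_n)$. $\square$

\bigskip

This completes the proof of the theorem.

\section{Acknowledgements}

The count in section \ref{bounds} owes an idea to Ferrand. In his use
of Jaeger's formula, too, the cost of a vertical splice is offset by
the direction of a cusp that it creates. The link $L$ of section
\ref{compare} was found by deleting a twisted band from his
twelve-crossing example, up to mirror image; the proof does not depend
on this identification.

\end{document}
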